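\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dive}{\mathrm{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title[Harnack's inequality for the anisotropic Trudinger's equation]{A short proof of Harnack's inequality\\ for the anisotropic Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of Ciani, Henriques, Savchenko and Skrypnik for equations with measurable coefficients modelled on
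$$
u_t-\sum_{i=1}^N D_i\Big(u^{2-p_i}|D_iu|^{p_i-2}D_iu\Big)=0,\qquad u\ge0,
$$
for all exponents $p_i>1$ and any waiting time. A pointwise inequality removes the anisotropy at the outset. What remains is one De Giorgi iteration, one differential inequality for a moment of $\log u$, and the summation of a series.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and Main result}

\subsection{Introduction}
Trudinger \cite{Tru} discovered that the doubly nonlinear equation
$$
u_t-\dive\big(u^{2-p}|Du|^{p-2}Du\big)=0,\qquad u\ge0,
$$
admits a Harnack inequality of the same shape as the one for the heat equation. Ciani, Henriques, Savchenko and Skrypnik \cite{CHSS} showed that this survives when each direction has its own exponent, however far apart the exponents are. The purpose of this note is to prove their theorem by a more direct route.

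Fix a bounded open set $\Omega\subset\R^N$, a time $T>0$ and exponents $1<p_1\le\dots\le p_N<\infty$. The equation under study is
\begin{equation}\label{eq}
u_t-\sum_{i=1}^N D_iA_i(x,t,u,Du)=0\qquad\text{in }\ \Omega_T:=\Omega\times(0,T),
\end{equation}
with Carath\'eodory functions $A_i$ that obey, for some $K_1,K_2>0$ and all $s>0$, $\xi\in\R^N$,
\begin{equation}\label{structure}
A_i(x,t,s,\xi)\,\xi_i\ge K_1\,s^{2-p_i}|\xi_i|^{p_i},\qquad
|A_i(x,t,s,\xi)|\le K_2\,s^{2-p_i}|\xi_i|^{p_i-1}.
\end{equation}

\subsection{Main Result}
We call $N,p_1,\dots,p_N,K_1,K_2$ \emph{the data}, and we put
$$
\frac1p:=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad
\K_\rho(x_0):=\prod_{i=1}^N\big\{|x_i-x_{0,i}|<\rho^{p/p_i}\big\}.
$$
Since continuity of solutions is not assumed, a pointwise statement needs a representative. We allow any representative whose value at each point lies between the essential lower and upper limits of $u$ at that point. The upper limit of the averages of $u$ over shrinking balls always qualifies, and so does a continuous representative when there is one.

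\begin{theorem}\label{main}
Let $u$ be a non-negative local weak solution of \eqref{eq}--\eqref{structure}. For every $\bar C>0$ there is $C>0$, determined by the data and $\bar C$, such that
\begin{equation}\label{harnack}
\frac1C\sup_{\K_\rho(x_0)}u(\cdot,t_0-\bar C\rho^p)\le u(x_0,t_0)\le C\inf_{\K_\rho(x_0)}u(\cdot,t_0+\bar C\rho^p)
\end{equation}
whenever $\K_{8\rho}(x_0)\times\big(t_0-\bar C(8\rho)^p,\,t_0+\bar C(8\rho)^p\big)\subset\Omega_T$.
\end{theorem}

This contains \cite[Theorem 1.1]{CHSS}, where \eqref{harnack} is stated for one particular $\bar C$. We do not suppose that $u$ is bounded or positive, nor that $p<N$. The H\"older continuity obtained in \cite[Theorem 1.2]{CHSS} for nearly equal exponents is a separate matter and is not treated here.

\subsection{Novelty and Significance}
For equal exponents two lines of proof are established. The first goes back to Moser \cite{Mos1,Mos2}. It iterates over positive and negative powers of $u$ and joins the two ranges by a parabolic John--Nirenberg lemma or by the lemma of Bombieri and Giusti \cite{BG}; see \cite{Tru,KK}. The second rests on the expansion of positivity; see \cite{GV} and, recently, \cite{EK}.

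The two anisotropic proofs known to us follow the second line. In \cite{CHSS}, a De Giorgi lemma built on an anisotropic embedding is combined with propagation in time and a shrinking lemma to expand positivity. The expansion is then repeated along dyadic scales, starting from a cylinder selected in the manner of Krylov and Safonov, and the local upper bound is taken from a companion paper. Ciani, Galeotti and Skrypnik \cite{CGS} avoid the selection by proving a weak Harnack inequality. They keep the repeated expansion of positivity and the upper bound, and add a local clustering lemma.

The proof below uses no expansion of positivity, no selection or covering argument, no iteration over powers of $u$ and no anisotropic embedding. It takes place at a single scale. Beyond the calculus of weak derivatives, the only result it quotes is the Sobolev inequality in $W^{1,1}(\R^N)$.

\subsubsection{The Method}
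For a suitable $q\in(1,2]$, conditions \eqref{structure} imply
$$
|Du|^q+|A|^q\le\gamma\,\big(u^{q-2}A\cdot Du+u^q\big),\qquad A=(A_1,\dots,A_N).
$$
This inequality is isotropic and homogeneous in $u$. It is not invariant under dilations, but we dilate only once, before using it. The argument then has three steps.
\begin{enumerate}
\item If $\inf u<1$ in the later cylinder, then $u<3$ on a definite portion of a slightly larger one. This is De Giorgi's iteration \cite{DeG}, and the same computation gives the local upper bound.
\item A weighted $L^n$ norm of a regularized logarithm of $u$ satisfies a Riccati inequality in time. As it does not blow up in the later cylinder, it is bounded at earlier times.
\item One such moment, with $n$ large, turns the local upper bound into a bound for $\sup u$ in the earlier cylinder.
\end{enumerate}
Step (2) adapts Moser's differential inequality for the weighted mean of $\log u$ \cite{Mos1,Mos2}. Powers of the logarithm were used for elliptic equations by Trudinger \cite{Tru2}. The principle behind step (3), that a high moment of $\log_+u$ controls a subsolution, is due to Domar \cite{Dom} for subharmonic functions. Bowman \cite{Bow} has recently derived a Harnack inequality from logarithmic moments for degenerate elliptic equations in non-divergence form. Our contribution is the isotropic reduction, the $L^n$ form of the Riccati inequality, and their combination with these ideas.

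\subsubsection{Structure of the paper}
Sections \ref{sec:not} and \ref{sec:set} fix the notation and the setting, and remove the anisotropy. The three steps occupy Sections \ref{sec:DG}, \ref{sec:log} and \ref{sec:H}. The Appendix justifies the energy identity and proves two elementary inequalities.

\section{Notation}\label{sec:not}

\subsection{Indexes}
A prime on an exponent denotes its H\"older conjugate. Throughout,
$$
q:=\min\{p_1,\,p_N'\}\in(1,2],\qquad \kappa:=(N+1)\,q' .
$$
Thus $q\le p_i$ and $q\le p_i'$ for every $i$.

\subsection{Geometry}
We write $B_r:=(-r,r)^N$, and we use an earlier and a later family of cylinders,
$$
Q_r^-:=B_{1+r}\times(-r,r),\qquad Q_r^+:=B_{1+r}\times(1-r,1+r).
$$
In Sections \ref{sec:DG}, \ref{sec:log} and \ref{sec:unit}, a margin $d\in(0,\frac14]$ is fixed and $u$ is a non-negative local weak solution of \eqref{eq}--\eqref{structure} in $B_{1+4d}\times(-1,2)$. The letters $c$ and $\gamma$ stand for positive constants that depend on the data and $d$, and whose values may vary.

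\section{Functional Setting and Auxiliary Results}\label{sec:set}

\subsection{Definition of weak solution}
We work in the class of \cite{CHSS}. Let $u\ge0$ and $U:=u^{1/(p_N-1)}$ satisfy
$$
u\in C_{loc}\big(0,T;L^{p_N'}_{loc}(\Omega)\big),\qquad
D_iU,\ D_i\big(u^{\frac1{p_i-1}}\big)\in L^{p_i}_{loc}(\Omega_T)\quad(i=1,\dots,N).
$$
On $\{u>0\}$ the gradient $Du$ is defined from $DU$ by the chain rule, and $A$ abbreviates $A(x,t,u,Du)$. On $\{u=0\}$ the vectors $Du$ and $A$, and all products containing them, are zero. By \eqref{structure} we have $|A_i|\le\gamma|D_i(u^{1/(p_i-1)})|^{p_i-1}$, so $A_i\in L^{p_i'}_{loc}(\Omega_T)$. The function $u$ is a local weak solution if
\begin{equation}\label{weak}
\int_\Omega u\varphi\,dx\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\big(-u\varphi_t+A\cdot D\varphi\big)\,dx\,dt=0
\end{equation}
for all $0<t_1<t_2<T$ and all $\varphi$, compactly supported in space, with $\varphi,\varphi_t\in L^{p_N}$ and $D_i\varphi\in L^{p_i}$.

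We shall use homogeneity freely: for $k>0$ the function $ku$ solves an equation of the same type, with flux $kA$ and the same $K_1,K_2$.

\subsection{Removing the Anisotropy}

\begin{lemma}\label{iso}
Almost everywhere we have $A\cdot Du\ge0$ and
\begin{equation}\label{star}
u^{q-2}A\cdot Du\ \ge\ c\,\big(|Du|^q+|A|^q\big)-\gamma\,u^q .
\end{equation}
\end{lemma}

\begin{proof}
Where $u>0$, put $g_i:=|D_iu|/u$. Then \eqref{structure} reads $A_iD_iu\ge K_1u^2g_i^{p_i}$ and $|A_i|\le K_2\,u\,g_i^{p_i-1}$. Both $q$ and $(p_i-1)q$ are at most $p_i$, hence
$$
|D_iu|^q+|A_i|^q\le(1+K_2^q)\,u^q\,(1+g_i^{p_i})\le\gamma\,\big(u^q+u^{q-2}A_iD_iu\big).
$$
Sum over $i$.
\end{proof}

\subsection{Local Energy Identity}
Both of our estimates come from multiplying \eqref{eq} by $\Phi'(u)\zeta$. The routine justification is given in Section \ref{sec:chain}.

\begin{lemma}\label{chain}
Let $\Phi\in C^1([0,\infty))$ be convex or concave, piecewise $C^2$ on $(0,\infty)$, and such that $(1+s)^{1-q}\Phi'(s)$ is bounded. Let $\zeta$ be Lipschitz and compactly supported in space. Then $t\mapsto\int\Phi(u)\zeta\,dx$ is locally absolutely continuous, and
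\begin{equation}\label{energy}
\frac{d}{dt}\int\Phi(u)\,\zeta\,dx+\int\Phi''(u)\,A\cdot Du\;\zeta\,dx=\int\big(\Phi(u)\,\zeta_t-\Phi'(u)\,A\cdot D\zeta\big)\,dx .
\end{equation}
Moreover $\Phi(u)$ has the weak gradient $\Phi'(u)Du\in L^1_{loc}$.
\end{lemma}

\section{A De Giorgi-type Lemma}\label{sec:DG}

In this section $Q_r$ is either of the families $Q_r^-$, $Q_r^+$.

\begin{lemma}\label{DG}
There is $\nu>0$, determined by the data and $d$, such that for $d\le r<r+\delta\le2d$:
\begin{itemize}
\item[(i)] if $\iint_{Q_{r+\delta}}u^q\,dx\,dt\le\nu\delta^\kappa$, then $u\le2$ a.e.\ in $Q_r$;
\item[(ii)] if $|Q_{r+\delta}\cap\{u<3\}|\le\nu\delta^\kappa$, then $u\ge2$ a.e.\ in $Q_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\sigma=1$ in case (i) and $\sigma=-1$ in case (ii). For $j\ge0$ put
$$
k_j:=2-\sigma2^{-j},\qquad r_j:=r+2^{-j}\delta,\qquad
S_j:=Q_{r_j}\cap\{\sigma(u-k_j)>0\},\qquad Y_j:=\iint_{S_j}(1+u)^q\,dx\,dt .
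$$
In both cases $Y_0\le4^q\nu\delta^\kappa$, and it suffices to show that $Y_j\to0$.

Define the convex function $\Phi$ by $\Phi(k_j)=\Phi'(k_j)=0$, with $\Phi''(s)=s^{q-2}$ if $\sigma(s-k_j)>0$ and $\Phi''(s)=0$ otherwise. In $Q_{r_j}$ the functions $\Phi(u)$ and $\Phi'(u)$ vanish off $S_j$, and since $1\le k_j\le3$,
$$
0\le\Phi(u)\le\gamma(1+u)^q,\qquad|\Phi'(u)|\le\gamma(1+u)^{q-1}.
$$
On $S_{j+1}$ we have $|u-k_j|=2^{-j-1}+|u-k_{j+1}|\ge2^{-j-3}(1+u)$. As $q\le2$, Taylor's formula gives
\begin{equation}\label{below}
\Phi(u)\ge\tfrac12\max\{u,k_j\}^{q-2}(u-k_j)^2\ge c\,4^{-j}(1+u)^q\qquad\text{on }S_{j+1}.
\end{equation}

Let $0\le\zeta\le1$ be supported in $Q_{r_j}$ and equal to $1$ on $Q_{r_{j+1}}$, with $|D\zeta|+|\zeta_t|\le\gamma2^j/\delta$, and set $f:=\Phi(u)\zeta^{q'}$. We use \eqref{energy} with $\zeta^{q'}$ and bound its second term from below by \eqref{star}. The flux term is absorbed by Young's inequality,
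$$
(1+u)^{q-1}|A|\,\zeta^{q'-1}|D\zeta|\le\varepsilon|A|^q\zeta^{q'}+\gamma(\varepsilon)(1+u)^q|D\zeta|^{q'} .
$$
Integration in time yields
$$
\sup_t\int f\,dx+\iint_{S_j}|Du|^q\zeta^{q'}\,dx\,dt\le\gamma\,(2^j/\delta)^{q'}\,Y_j .
$$
The gradient $Df$ vanishes off $S_j$, and on $S_j$ Young's inequality gives
$$
|Df|\le\gamma|Du|^q\zeta^{q'}+\gamma(1+u)^q(1+|D\zeta|).
$$
Therefore $\|f\|_{L^{1+1/N}}\le\gamma(2^j/\delta)^{q'}Y_j$ by Lemma \ref{sob}. From \eqref{below}, H\"older's inequality and $|S_j|\le Y_j$ we obtain, with $b:=2^{q'+2}$,
$$
Y_{j+1}\le\gamma4^j\iint_{S_j}f\,dx\,dt\le\gamma4^j|S_j|^{\frac1{N+1}}\|f\|_{L^{1+1/N}}\le\gamma\,\delta^{-q'}b^j\,Y_j^{1+\frac1{N+1}} .
$$
If $\nu$ is small enough, then $\gamma\delta^{-q'}Y_0^{1/(N+1)}\le b^{-(N+1)}$, and induction gives $Y_j\le b^{-(N+1)j}Y_0\to0$.
\end{proof}

Applying (i) to a suitable multiple of $u$, we get the local upper bound
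\begin{equation}\label{sup}
\esssup_{Q_r}u^q\le\gamma\,\delta^{-\kappa}\iint_{Q_{r+\delta}}u^q\,dx\,dt<\infty,\qquad d\le r<r+\delta\le2d .
\end{equation}

\section{A Logarithmic Estimate}\label{sec:log}

The next result carries measure information from the later cylinder to the earlier one. In its proof $c$ and $\gamma$ may also depend on $n$.

\begin{propo}\label{log}
Let $n\ge1$ and $\alpha>0$. If $|Q^+_{2d}\cap\{u<3\}|\ge\alpha$, then
$$
\iint_{Q^-_{2d}}(\log_+u)^n\,dx\,dt\le L,
$$
where $L$ is determined by the data, $d$, $n$ and $\alpha$.
\end{propo}

\begin{proof}
\emph{A regularized logarithm.} For $s\ge0$ let
$$
\lambda(s):=(1+s^{q-1})^{\frac1{q-1}},\qquad h(s):=2n+\int_0^s\frac{d\xi}{\lambda(\xi)},\qquad\Phi:=h^n .
$$
We have $\lambda(s)\ge s$, and $\lambda(s)\le\gamma s$ for $s\ge1$, so that $\log_+s\le\gamma h(s)$. Also $-h''=s^{q-2}\lambda^{-q}\ge\lambda^{-2}=(h')^2$, because $q\le2$. Together with $h\ge2n$ this gives
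$$
-\Phi''=nh^{n-1}\Big(-h''-\frac{n-1}{h}(h')^2\Big)\ge\frac n2\,h^{n-1}s^{q-2}\lambda^{-q}.
$$
Thus $\Phi$ is concave and increasing, and Lemma \ref{chain} applies to it. Write $w:=h(u)$ and $\lambda=\lambda(u)$, so that $Dw=Du/\lambda$. By \eqref{star} and $u\le\lambda$,
\begin{equation}\label{good}
-\Phi''(u)\,A\cdot Du\ge w^{n-1}\big(c\,|Dw|^q+c\,|A/\lambda|^q-\gamma\big).
\end{equation}

\emph{The Riccati inequality.} With $R:=1+3d$, take the weight $\eta(x):=c_0\prod_i(R-|x_i|)_+^{nq'}$, where $c_0$ is chosen so that $\int\eta\,dx=1$. It satisfies $|D\eta|\le\gamma\eta^{1-1/(nq')}$, and $\eta\ge c$ on $B_{1+2d}$. Set
$$
y(t):=\Big(\int w^n\eta\,dx\Big)^{\frac1n},\qquad
G(t):=\int w^{n-1}|Dw|^q\eta\,dx,\qquad
a(t):=\int_{\{u(\cdot,t)<3\}}\eta\,dx .
$$
We use \eqref{energy} with $\zeta=\eta$. By Young's inequality the flux term is at most
$$
nw^{n-1}|A/\lambda|\,|D\eta|\le\varepsilon\,w^{n-1}|A/\lambda|^q\eta+\gamma(\varepsilon)\,w^{n-1}\eta^{1-\frac1n},
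$$
and its first part is absorbed by \eqref{good}. Since $\eta\le\gamma\eta^{1-1/n}$, H\"older's inequality on $B_R$ leaves us with
\begin{equation}\label{ode1}
ny^{n-1}y'\ \ge\ c\,G-\gamma\int(w^n\eta)^{1-\frac1n}\,dx\ \ge\ c\,G-\gamma\,y^{n-1}.
\end{equation}
On $\{u<3\}$ we have $w\le\ell:=h(3)$. Lemma \ref{poinc} applied to $w^n$, followed by H\"older's inequality, gives for a.e.\ $t$
$$
a\,(y^n-\ell^n)\le\iint|w^n(x,t)-w^n(z,t)|\,\eta(x)\eta(z)\,dx\,dz\le\gamma\int w^{n-1}|Dw|\,\eta\,dx\le\gamma\,G^{\frac1q}\,y^{\frac{n-1}{q'}} .
$$
When $y\ge\ell$ the left-hand side is at least $a\,y^{n-1}(y-\ell)$. Hence $G\ge c\,a^qy^{n-1}(y-\ell)_+^q$, and \eqref{ode1} becomes
\begin{equation}\label{riccati}
y'\ge c\,a^q\,(y-\ell)_+^q-\gamma_1
\end{equation}
for a constant $\gamma_1>0$ that we now fix.

\emph{Conclusion.} For $t\le\frac32$, the function $Z(t):=y(t)-\ell-\gamma_1(\frac32-t)$ satisfies $Z'\ge c\,a^qZ_+^q$. Suppose that $Z(t)>0$ for some $|t|\le\frac12$. Then $Z$ stays positive up to time $\frac32$. Integrating $-(Z^{1-q})'\ge c\,a^q$ and using the hypothesis, we find
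$$
Z(t)^{1-q}\ge c\int_{1/2}^{3/2}a^q\,d\tau\ge c\,\Big(\int_{1/2}^{3/2}a\,d\tau\Big)^q\ge c\,\alpha^q .
$$
In every case, then, $y(t)\le\ell+2\gamma_1+\gamma\alpha^{-q'}$ for $|t|\le\frac12$. The claim follows because $\log_+u\le\gamma w$ and $\eta\ge c$ on $B_{1+2d}$.
\end{proof}

\section{Harnack's Inequality}\label{sec:H}

\subsection{The Estimate at Unit Scale}\label{sec:unit}

\begin{propo}\label{unit}
There is $C$, determined by the data and $d$, such that
$$
\esssup_{Q_d^-}u\le C\essinf_{Q_d^+}u .
$$
\end{propo}

\begin{proof}
We may divide $u$ by any number larger than its essential infimum on $Q_d^+$. It is therefore enough to assume $\essinf_{Q_d^+}u<1$ and to prove $u\le C$ a.e.\ in $Q_d^-$.

The conclusion of Lemma \ref{DG}(ii) fails for $r=\delta=d$, so $|Q_{2d}^+\cap\{u<3\}|>\nu d^\kappa$. Proposition \ref{log} with $n:=2\kappa+1$ and Chebyshev's inequality give
$$
|Q_{2d}^-\cap\{u>e^j\}|\le\gamma\,j^{-2\kappa-1},\qquad j=1,2,\dots
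$$
Put
$$
r_j:=\frac{3d}{2}-\frac{d}{2j},\qquad M_j:=\esssup_{Q_{r_j}^-}u^q .
$$
Then $r_1=d$ and $r_{j+1}-r_j\ge d/(4j^2)$. The sequence $M_j$ is bounded, by \eqref{sup} with $r=3d/2$. Now apply \eqref{sup} between $r_j$ and $r_{j+1}$, and split the integral at the level $u=e^j$:
$$
M_j\le\gamma j^{2\kappa}\Big(e^{qj}+M_{j+1}\,|Q_{2d}^-\cap\{u>e^j\}|\Big)\le\gamma\,j^{2\kappa}e^{qj}+\frac{\gamma}{j}\,M_{j+1}.
$$
With this last $\gamma$ fixed, iteration gives
$$
M_1\le\sum_{j=1}^J\frac{\gamma^j\,j^{2\kappa}e^{qj}}{(j-1)!}+\frac{\gamma^J}{J!}\,M_{J+1}.
$$
As $J\to\infty$ the last term tends to zero, and the series converges to a number determined by the data and $d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set $v(z,\tau):=u(x,t)$, where
$$
x_i=x_{0,i}+\rho^{p/p_i}z_i,\qquad t=t_0+\bar C\rho^p\tau .
$$
Then $v$ solves \eqref{eq} with fluxes $\bar C\rho^{\,p-p/p_i}A_i$, and these satisfy \eqref{structure} with constants $\bar CK_1$, $\bar CK_2$. The cube $\K_\rho(x_0)$ becomes $B_1$, and the domain of $v$ contains $B_{1+4d}\times(-2,2)$ for $d:=\frac14\min\{1,\,8^{p/p_N}-1\}$.

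The cylinders $Q_d^-$ and $Q_d^+$ are open and contain $B_1\times\{0\}$ and $B_1\times\{1\}$ respectively. By our convention on representatives, Proposition \ref{unit} applied to $v(z,\tau-1)$ and to $v(z,\tau)$ gives
$$
\sup_{B_1}v(\cdot,-1)\le C\inf_{B_1}v(\cdot,0),\qquad\sup_{B_1}v(\cdot,0)\le C\inf_{B_1}v(\cdot,1).
$$
These two inequalities contain \eqref{harnack}. \qed

\section{Appendix}

\subsection{Energy Identity. Proof of Lemma \ref{chain}}\label{sec:chain}
We use the familiar convexity argument for time differences (cf.\ \cite{AL}). Changing sign if necessary, we take $\Phi$ convex. Since $q\le p_N'$ and $(q-1)p_i\le p_N'$, the map $t\mapsto\Phi(u(\cdot,t))$ is continuous into $L^1_{loc}$, and $(1+u)^{q-1}A\in L^1_{loc}$. Hence \eqref{energy} follows once we show that $\Phi''(u)A\cdot Du\in L^1_{loc}$ and that
\begin{equation}\label{dist}
\iint\Big(-\Phi(u)\,\zeta_t+\Phi'(u)\,A\cdot D\zeta+\Phi''(u)\,A\cdot Du\;\zeta\Big)\,dx\,dt=0
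\qquad\text{for }0\le\zeta\in C_c^\infty(\Omega_T).
\end{equation}

Suppose first that $\Phi''$ vanishes outside a compact subset of $(0,\infty)$. Then $\Phi'(u)$ is a bounded Lipschitz function of $U$, so $\varphi:=\Phi'(u)\zeta$ is bounded and $D_i\varphi\in L^{p_i}$. For small $\varepsilon\neq0$ and a.e.\ $t$, use \eqref{weak} between the times $t$ and $t+\varepsilon$ with the time-independent test function $\varphi(\cdot,t)$. Integrating in $t$ gives
$$
\iint\frac{u(x,t+\varepsilon)-u(x,t)}{\varepsilon}\,\Phi'(u)\,\zeta\,dx\,dt+\iint A^\varepsilon\cdot D\varphi\,dx\,dt=0,\qquad
A^\varepsilon:=\frac1\varepsilon\int_t^{t+\varepsilon}A\,d\tau .
$$
By convexity, the first integral is at most
$$
\iint\frac{\Phi(u(x,t+\varepsilon))-\Phi(u(x,t))}{\varepsilon}\,\zeta\,dx\,dt
$$
if $\varepsilon>0$, and at least this quantity if $\varepsilon<0$. As $\varepsilon\to0$ the quantity tends to $-\iint\Phi(u)\zeta_t\,dx\,dt$, while $A_i^\varepsilon\to A_i$ in $L^{p_i'}_{loc}$. The two one-sided limits together prove \eqref{dist}.

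For general $\Phi$, let $T_l(s):=\min\{\max\{s,1/l\},l\}$ and define $\Phi_l$ by $\Phi_l'=\Phi'\circ T_l$ and $\Phi_l(1)=\Phi(1)$. Write \eqref{dist} for $\Phi_l$ and let $l\to\infty$. The first two terms converge by dominated convergence. The third converges by monotone convergence, since $A\cdot Du\ge0$, and its limit is therefore finite. This proves \eqref{dist} and the required integrability.

Finally, the choice $\Phi(s)=s^q$ and \eqref{star} show that $|Du|\in L^q_{loc}$. Thus $\Phi'(u)Du\in L^1_{loc}$ for every $\Phi$ as in the lemma. The weak gradient of $\Phi(T_l(u))$ is $\Phi'(u)Du$ on $\{1/l<u<l\}$ and zero elsewhere, and letting $l\to\infty$ gives the last assertion. \qed

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{sob}
If $f\in L^\infty(\R;L^1(\R^N))\cap L^1(\R;W^{1,1}(\R^N))$, then
$$
\|f\|_{L^{1+1/N}(\R^{N+1})}\le\gamma(N)\Big(\esssup_t\int|f|\,dx+\iint|Df|\,dx\,dt\Big).
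$$
\end{lemma}

\begin{proof}
For a.e.\ $t$, H\"older's inequality and the Sobolev inequality $\|f\|_{N/(N-1)}\le\gamma\|Df\|_1$ (with the $L^\infty$ norm if $N=1$) give $\int|f|^{1+1/N}dx\le\gamma\|f\|_1^{1/N}\|Df\|_1$. Integrate in $t$.
\end{proof}

The last lemma is an $L^1$ version of the weighted Poincar\'e inequality of \cite{Mos1}.

\begin{lemma}\label{poinc}
Let $\eta(x)=\prod_i\eta_0(x_i)$, where $\eta_0$ is an even probability density on $(-R,R)$ that is non-increasing on $[0,R)$. Then, for $f\in W^{1,1}(B_R)$,
$$
\iint|f(x)-f(z)|\,\eta(x)\eta(z)\,dx\,dz\le2R\sum_i\int|D_if|\,\eta\,dx .
$$
\end{lemma}

\begin{proof}
If $N=1$, bound $|f(x)-f(z)|$ by the integral of $|f'(s)|$ between $x$ and $z$, and apply Fubini's theorem. The pairs $(x,z)$ separated by a given $s$ have total weight at most $2\int_{|s|}^R\eta_0\le2R\,\eta_0(s)$. For general $N$, pass from $x$ to $z$ one coordinate at a time and use the one-dimensional case on each step.
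\end{proof}

\end{document}
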